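# A short proof of the Ara–Rangaswamy theorem on simple modules over Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Rangaswamy characterized the finite graphs with pairwise disjoint cycles by four properties of the simple modules over the Leavitt path algebra. We prove their theorem, over an arbitrary field, directly from the defining relations. The main tool is that multiplication by a long path removes ghost edges. No structure theory of Leavitt path algebras is used.

## 1. Introduction

Let $E$ be a finite graph, $K$ any field, and $L=L_K(E)$ the Leavitt path algebra. Modules are left modules. Write $\widehat L$ for the set of isomorphism classes of simple modules and $\operatorname{Prim}(L)$ for the set of their annihilators. Chen modules are defined in §2.

**Theorem** (Ara–Rangaswamy [AR, Theorem 1.1]). *The following are equivalent.*

1. *Every simple $L$-module is finitely presented.*
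2. *Every simple Chen module is finitely presented.*
3. *Every vertex of $E$ is the base of at most one cycle.*
4. *The map $\widehat L\to\operatorname{Prim}(L)$, $[S]\mapsto\operatorname{Ann}(S)$, is a bijection.*
5. *Every simple $L$-module is isomorphic to a Chen module.*

### Previous work

The proof in [AR] uses induction on the number of cycles, two graph moves that preserve Morita equivalence, Morita theory for rings with local units, and an explicit basis of $L$. It also uses the classifications of graded ideals [T] and primitive ideals [R1], and the Ara–Brustenga theory of finitely presented modules [AB].

I know of no later proof of the whole theorem, but parts of it have been reproved or extended.

- Abrams, Mantese and Tonolo [AMT] found projective resolutions of Chen's modules $V_{[p]}$. By decomposing the annihilator of $p$, they showed that $V_{[p]}$ is not finitely presented when $p$ is irrational.
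- Ánh and Nam [AN] studied the simple modules defined by one relation $f(c)m=0$. Mantese and Tonolo [MT] explicitly identified the twisted modules of [AR] with these.
- Koç and Özaydın [KÖ] classified the simple modules under (3) over any commutative coefficient ring, in a framework of quiver representations, quotient graphs and explicit bases.
- Rangaswamy [R2] characterized (1) for arbitrary graphs.
- Pacheco and Rangaswamy [PR], extending Pacheco's thesis, constructed non-Chen simple modules from indicator functions of sets of paths.

### What is new

The contribution is a short, self-contained proof of all five equivalences. The table compares it with the earlier arguments.

| Implication | Earlier arguments | Here |
|---|---|---|
| (3)⇒(1),(4),(5) | Morita induction and primitive ideals [AR]; or the classification in [KÖ] with the presentations in [AN, MT] | One relation is read off from the annihilator and shown to present the module. Sinks and cycles are treated together. |
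| (4)⇒(3) | Through (5), by realizing every primitive ideal on a Chen module [AR] | Two annihilators are shown to be equal without computing either. |
| (2)⇒(3) | The theory of [AB]; or a full description of the annihilator of a path [AMT] | A finite presentation would give a nonzero map between two non-isomorphic simple modules. |
| (5)⇒(3) | Construct a module, prove it simple, and distinguish it by annihilators and minimal lattices [AR] | Any simple quotient of one explicit module works, by counting terms. |

Several ingredients are known, and are proved here in full. Lemma 1 is a standard device. Lemma 2 and Step A of §4 follow Chen [C] and, in the twisted case, [AR]. The presentation in Lemma 4 is that of [AMT, AN, MT]. The ideas of looking at the lowest sink or cycle in the support of a module, and of cutting paths at their first visit to it, occur in the work of Koç and Özaydın. The infinite sum in Step D is an indicator function, as in [PR].

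Beyond linear algebra and polynomial arithmetic, we use three textbook facts:

- A nonzero cyclic module has a simple quotient.
- If $L/I$ is finitely presented, then the left ideal $I$ is finitely generated.
- A simple $K[x,x^{-1}]$-module is killed by an irreducible $f\in K[x]$ with $f(0)=1$.

## 2. The algebra and its Chen modules

An edge $e$ goes from $s(e)$ to $r(e)$. Paths are read from left to right, and vertices are paths of length $0$. A *sink* is a vertex that emits no edge. A *cycle based at $v$* is a path $e_1\cdots e_k$ from $v$ to $v$, with $k\ge1$ and the $s(e_i)$ distinct. A cycle is *exclusive* if each of its vertices is the base of only one cycle. Under (3), every cycle is exclusive.

The $K$-algebra $L$ is generated by the vertices, which are orthogonal idempotents with sum $1$, and by elements $e,e^*$ for each edge $e$. The relations are
$$e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad e^*e'=\delta_{e,e'}\,r(e),$$
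$$v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink}.\tag{CK}$$
Put $(e_1\cdots e_k)^*=e_k^*\cdots e_1^*$ and $v^*=v$. For finite paths $\beta,\mu$, the relations give
$$\beta^*\mu=\begin{cases}\gamma&\text{if }\mu=\beta\gamma,\\ \gamma^*&\text{if }\beta=\mu\gamma,\\ 0&\text{if neither is an initial segment of the other.}\end{cases}\tag{2.1}$$
Hence $L$ is spanned by the elements $\alpha\beta^*$ with $r(\alpha)=r(\beta)$.

**Lemma 1.** *For each $a\in L$ there is an integer $n(a)$ with the following property. If a finite path $\mu$ has length at least $n(a)$, or ends at a sink, then $a\mu$ is a linear combination of paths ending at $r(\mu)$.*

*Proof.* Write $a$ as a combination of elements $\alpha\beta^*$, and let $n(a)$ bound the lengths of the paths $\beta$. Then $\mu$ is not a proper initial segment of any $\beta$. By (2.1), each $\alpha\beta^*\mu$ is zero or a path ending at $r(\mu)$. ∎

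Let $X$ consist of the infinite paths $e_1e_2\cdots$ and the finite paths ending at sinks. Choose a field $F\supseteq K$ and a weight $t_e\in F^\times$ for each edge. The generators act on paths in $X$ by
$$v\cdot y=y\ \text{ if }s(y)=v,\qquad e\cdot y=t_e\,ey\ \text{ if }s(y)=r(e),\qquad e^*\cdot(ey)=t_e^{-1}y,$$
and by zero in all other cases. No generator sends two distinct paths to nonzero multiples of the same path. The rules therefore extend termwise to all formal sums $\sum_{y\in X}\lambda_y y$ with $\lambda_y\in F$, finite or infinite.

These sums form an $L$-module. Indeed, (CK) holds because a path in $X$ starting at a non-sink has exactly one first edge, and the other relations are immediate. Unless stated otherwise, $F=K$ and all weights are $1$.

Two paths in $X$ are *tail-equivalent* if they have the form $\alpha z$ and $\beta z$, with $\alpha,\beta$ finite and $z\in X$. Write $[y]$ for the class of $y$. For a finite graph, the *Chen modules* of [AR, Definition 3.7] are the following modules of **finite** sums.

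- $V_{[y]}$ is the $K$-span of $[y]$, for $y\in X$. When $y$ ends at a sink $w$, this module is called $\mathbf N_w$ in [AR].
- $V^f_{[c^\infty]}$ is the $F$-span of $[c^\infty]$. Here $c$ is an exclusive cycle, $c^\infty=ccc\cdots$, and $F=K[x]/(f)$ for an irreducible $f$ with $f(0)=1$. The first edge of $c$ has weight $\bar x$, and all other edges have weight $1$.

The choice $f=1-x$ gives $V_{[c^\infty]}$ again. In $V^f_{[c^\infty]}$, the element $c$ acts on the line $Fc^\infty$ as multiplication by $\bar x$.

**Lemma 2.** *Chen modules are simple.*

*Proof.* Let $m\neq0$, and let $y$ be a path occurring in $m$. Some finite initial segment $\mu$ of $y$ begins no other path occurring in $m$ (if $y$ is finite, take $\mu=y$). Then $\mu\mu^*m$ is a nonzero multiple of $y$. Applying elements $\alpha\beta^*$ shows that $Lm$ contains a nonzero multiple of every path in $[y]$. This finishes the proof for $V_{[y]}$.

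In $V^f_{[c^\infty]}$, applying polynomials in $c$ now gives $Fc^\infty\subseteq Lm$. Applying elements $\alpha\beta^*$ once more gives $Fz\subseteq Lm$ for every $z\in[c^\infty]$. ∎

## 3. Disjoint cycles: (3) implies (1), (4) and (5)

Assume (3). Call a vertex $v$ a *base* if it lies on a cycle or is a sink. In the first case let $c=c_v$ be the cycle based at $v$. In the second put $c=c_v=v$. Polynomials in $c$ are evaluated in the ring $vLv$, so $c^0=v$. In both cases,
$$\text{every path from $v$ to $v$ is a power of $c$.}\tag{3.1}$$
To see this, note that each edge $e$ of a closed path is the first edge of a cycle: follow $e$ by a shortest path from $r(e)$ to $s(e)$. By (3), each vertex emits at most one such edge. So a closed path starting at $v$ must follow $c$ edge by edge.

**Lemma 3.** *For each simple module $S$ there are a base $v$ and an irreducible $f\in K[x]$ with $f(0)=1$ such that*
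$$vS\ne0\qquad\text{and}\qquad f(c_v)S=0.$$

*Proof.* Among the vertices $v$ with $vS\neq0$, choose one from which the fewest vertices can be reached. Then
$$\text{if $u$ can be reached from $v$ and $uS\ne0$, then $v$ can be reached from $u$.}\tag{3.2}$$

We claim that $v$ is a base and that $cc^*$ acts on $S$ as $v$. This is clear if $v$ is a sink. Otherwise (CK) gives an edge $e$ from $v$ with $r(e)S\neq0$, so by (3.2) $v$ is the base of a cycle $c=e_1\cdots e_k$. Let $e'\neq e_i$ be an edge with $s(e')=s(e_i)$. By (3.1) there is no path from $r(e')$ to $v$, so $r(e')S=0$ by (3.2). Thus $e'e'^*$ kills $S$, and (CK) shows that $e_ie_i^*$ acts as $s(e_i)$. Cancelling from the middle of $cc^*=e_1\cdots e_ke_k^*\cdots e_1^*$ proves the claim.

Since also $c^*c=v$, the space $vS$ is a $K[x,x^{-1}]$-module, with $x$ acting as $c$ and $x^{-1}$ as $c^*$. We show that it is simple. Let $0\neq m\in vS$. As $S$ is simple, each element of $vS$ has the form $am$ with $a\in vLv$. For large $n$, Lemma 1 and (3.1) show that $ac^n$ is a polynomial in $c$. Hence
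$$am=(ac^n)(c^*)^nm\in K[x,x^{-1}]\,m.$$
So $vS$ is simple over $K[x,x^{-1}]$, and some irreducible $f$ with $f(0)=1$ kills it. Then $f(c)S=f(c)vS=0$. ∎

**Lemma 4.** *Let $v$ be a base, $c=c_v$, and $f\in K[x]$ irreducible with $f(0)=1$. If an element $m$ of an $L$-module satisfies $m=vm\neq0$ and $f(c)m=0$, then $Lm\cong Lv/Lf(c)$.*

*Proof.* The surjection $Lv\to Lm$, $a\mapsto am$, kills $Lf(c)$. Let $a$ be in its kernel. Write $f=1-x\varphi$ with $\varphi\in K[x]$. Since $f$ divides $1-x^n\varphi^n$,
$$a\equiv ac^n\varphi(c)^n\pmod{Lf(c)}\qquad\text{for all }n.$$
For large $n$, Lemma 1 makes $ac^n$ a combination of paths ending at $v$. Cut each of these at its first visit to $v$. By (3.1) it becomes $\alpha c^j$, where $\alpha$ visits $v$ only at its end. Therefore
$$a\equiv\sum_i\alpha_i\psi_i(c)\pmod{Lf(c)},$$
where $\psi_i\in K[x]$ and the $\alpha_i$ are distinct paths that visit $v$ only at their ends.

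No $\alpha_i$ is an initial segment of another, so $\alpha_i^*\alpha_j=\delta_{ij}v$. Hence $\psi_i(c)m=\alpha_i^*am=0$. The polynomials $\psi$ with $\psi(c)m=0$ form a proper ideal of $K[x]$ containing the irreducible $f$. So $f$ divides every $\psi_i$, and $a\in Lf(c)$. ∎

Now let $S$ be simple, and take $v,c,f$ from Lemma 3. Lemma 4, applied to any nonzero $m\in vS$, gives
$$S\cong Lv/Lf(c).$$

**Proof of (1).** This module is isomorphic to $L/\bigl(L(1-v)+Lf(c)\bigr)$, which is finitely presented.

**Proof of (4).** If a simple module $S'$ has the same annihilator as $S$, then $vS'\neq0$ and $f(c)S'=0$. By Lemma 4, $S'\cong Lv/Lf(c)\cong S$. So the map in (4) is injective. It is surjective by definition.

**Proof of (5).** If $v$ lies on a cycle, take $m=c^\infty\in V^f_{[c^\infty]}$, so that $f(c)m=f(\bar x)m=0$. If $v$ is a sink, take $m=v\in V_{[v]}$. In that case $f(c)=f(1)v$ kills $vS\ne0$, so $f(c)=0$. In either case $Lm\cong S$ by Lemma 4, and $Lm$ is the whole Chen module by Lemma 2. ∎

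## 4. Two cycles at a vertex: (2), (4) and (5) fail

Suppose that $g\neq h$ are cycles based at $v$. Let $\Omega$ be the set of infinite paths $\gamma_1\gamma_2\cdots$ with each $\gamma_i\in\{g,h\}$. A cycle returns to its base only at its end, so neither of $g,h$ is an initial segment of the other. Hence different sequences $(\gamma_i)$ give different paths. In particular, $\Omega$ is uncountable and
$$\Omega=g\Omega\sqcup h\Omega.\tag{4.1}$$

Call an infinite path *irrational* if it is not eventually periodic. There are only countably many eventually periodic paths, and each tail-equivalence class is countable. We may therefore fix irrational paths $p,q\in\Omega$ with $[p]\neq[q]$.

**Lemma 5.** *Let $a\in L$, let $\mu$ be a path of length at least $n(a)$ ending at $v$, and let $y$ be an irrational path starting at $v$. If $a\cdot\mu y=0$, then $a\mu=0$ in $L$.*

*Proof.* By Lemma 1, $a\mu=\sum_i\lambda_i\alpha_i$ with distinct paths $\alpha_i$ ending at $v$. The paths $\alpha_iy$ are also distinct. Indeed, an equality between two of them would give $y=dy$ for a path $d$ of positive length, and then $y=d^\infty$. So $\sum_i\lambda_i\alpha_iy=0$ forces every $\lambda_i=0$. ∎

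**Step A: every homomorphism $\theta\colon V_{[p]}\to V_{[q]}$ is zero.** For each finite initial segment $\mu$ of $p$, the element $\mu\mu^*$ fixes $p$, and hence fixes $\theta(p)$. So any path occurring in $\theta(p)$ begins with every such $\mu$, and must equal $p$. Since $p\notin[q]$, we get $\theta(p)=0$. As $p$ generates $V_{[p]}$, it follows that $\theta=0$.

**Step B: (4) fails.** Suppose that $a$ kills $V_{[p]}$, and let $z\in[q]$. Since $z$ visits $v$ infinitely often, we can write $z=\mu z'$, where $\mu$ ends at $v$ and has length at least $n(a)$. Now $\mu p\in[p]$, so $a\cdot\mu p=0$. Lemma 5 gives $a\mu=0$, and therefore $a\cdot z=0$. Thus $a$ kills $V_{[q]}$. By symmetry, the simple modules $V_{[p]}$ and $V_{[q]}$ have the same annihilator. By Step A they are not isomorphic.

**Step C: (2) fails.** Suppose that $V_{[p]}=Lp$ is finitely presented. Then the left ideal $\{a:a\cdot p=0\}$ has finitely many generators $a_1,\dots,a_k$. Write $p=\mu p'$, where $\mu$ ends at $v$ and has length at least every $n(a_i)$. The path $p'$ is irrational, so Lemma 5 gives $a_i\mu=0$ for all $i$. Hence $a\cdot p\mapsto a\cdot\mu q$ is a well-defined nonzero homomorphism $V_{[p]}\to V_{[q]}$. This contradicts Step A.

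**Step D: (5) fails.** By (4.1), the infinite formal sum $m=\sum_{y\in\Omega}y$ satisfies
$$(g+h)m=m.$$
Let $S$ be a simple quotient of the nonzero cyclic module $Lm$. The image of $m$ generates $S$, so $S$ has a nonzero vector fixed by $g+h$.

No Chen module has such a vector. Suppose that $m'=(g+h)m'$ is a finite sum in which exactly $k$ paths $y$ occur. All of them start at $v$. The $2k$ paths $gy$ and $hy$ are distinct, and they are exactly the paths occurring in $(g+h)m'$. Thus $k=2k$, and $m'=0$. So $S$ is not isomorphic to a Chen module.

**Proof of the Theorem.** Section 3 shows that (3) implies (1), (4) and (5). Trivially (1) implies (2). Steps B, C and D show that each of (4), (2) and (5) implies (3). ∎

**Remark.** The count in Step D works for every field $F\supseteq K$ and all weights $t_e$. So the theorem remains true if the simple modules obtained by twisting along non-exclusive cycles are also counted as Chen modules.
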